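\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,booktabs}
\usepackage[margin=1in]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{La}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\rk}{\operatorname{rk}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title[Constant rank spaces and the sunflower bound]{Constant rank spaces of binary matrices\\ and the sunflower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cC$ be a family of $m$-dimensional subspaces of a vector space over $\F_2$, any two of which meet in dimension one.
By the sunflower bound, either all members of $\cC$ share a non-zero vector or $|\cC|\le 4^m-3\cdot 2^m+3$.
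We show that this bound is sharp up to a factor of $4$: for every $m\ge 3$ there is such a family with $4^{m-1}+2^{m-1}$ members and no common non-zero vector.
The threshold conjectured by Deza, $2^{m+1}-1$, is therefore too small by an exponential factor.
The families come from new spaces of matrices of constant rank, which we obtain from the symmetric representation of a finite field by making use of its diagonal.
The same construction gives, for every odd $n\ge 3$, an $(n+1)$-dimensional space of $n\times n$ binary matrices of constant rank $n-1$.
This disproves a conjecture of Boston.
We also prove upper bounds over all finite fields, which show that these constant rank spaces have the largest possible dimension, and that a space of $n\times n$ matrices of constant rank $r$ has dimension at most $n$ whenever $n\ge 6r-1$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

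\subsection{Set-up and summary of results}

Consider a family of $m$-dimensional subspaces of a finite-dimensional vector space over $\F_q$.
It is called a \emph{$t$-intersecting equidistant code} if any two distinct members meet in dimension exactly $t$, and such a code is a \emph{sunflower} if all of its members contain the same $t$-dimensional subspace.
Sunflowers can be arbitrarily large, but other equidistant codes cannot.
For $1\le t<m$, write $s_q(m,t)$ for the largest size of a $t$-intersecting equidistant code of $m$-dimensional subspaces that is not a sunflower, with no restriction on the ambient dimension.

Equidistant codes have a linear counterpart.
A non-zero space of $m\times n$ matrices over $\F_q$ has \emph{constant rank $r$} if each of its non-zero elements has rank $r$.
For $1\le r\le m\le n$, write $\ell_q(m,n,r)$ for the largest dimension of such a space.
It is easy to see that $\ell_q(m,n,r)\ge n$, and we call a constant rank space \emph{exceptional} if its dimension exceeds $n$.

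We consider the following three problems.
\begin{itemize}
\item[(i)] How far is $s_q(m,t)$ from the \emph{sunflower bound}
\begin{equation}\label{eq:sunflower}
s_q(m,t)\le\Big(\frac{q^m-q^t}{q-1}\Big)^2+\frac{q^m-q^t}{q-1}+1\,?
\end{equation}
\item[(ii)] Do exceptional spaces exist for arbitrarily large $n$? In particular, is $\ell_2(n,n,n-1)=n+1$ for some $n>8$?
\item[(iii)] For a given rank $r$, how large can $n$ be in an exceptional space?
\end{itemize}

For $q=2$ and fixed $t$ we solve problem~(i) up to a constant factor.
Theorem~\ref{thm:sunflower} states that
\[
4^{m-t}+2^{m-t}\le s_2(m,t)<4^m\qquad\text{for all } m\ge t+2 .
\]
The answer to problem~(ii) is yes.
In Section~\ref{sec:construction} we prove that
\[
\ell_2(n,n,n-1)=n+1\qquad\text{for every odd } n\ge 3,
\]
and that exceptional spaces of $n\times n$ binary matrices exist whenever $n+1$ is composite.
Both answers come from a single construction.

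Problem~(iii) is treated in Sections~\ref{sec:bounds} and~\ref{sec:otherq}.
For $q=2$ and $r\ge2$, the largest possible $n$ lies between $2r-1$ and $6r-2$.
Among matrices with $r+1$ rows it is exactly $2r-1$, and $\F_2$ is the only finite field over which this value is reached.
Table~\ref{table:main} collects the exact values of $\ell_q(m,n,r)$ that we obtain.

\begin{table}[t]
\begin{tabular}{llcl}
\toprule
Field & Conditions & $\ell_q(m,n,r)$ & Reference\\
\midrule
$q\ge r+1$ & none & $n$ & Gow \cite{Gow}\\
\addlinespace[2pt]
$q=2$ & $m=n$ odd, $r=n-1$ & $n+1$ & Corollary~\ref{cor:boston}\\
$q=2$ & $m=r+1$, and $n-r+1$ divides $r$ & $n+1$ & Theorem~\ref{thm:main}\\
\addlinespace[2pt]
any $q$ & $m=r+1$, $n\ge 2r$ & $n$ & Corollary~\ref{cor:2r}\\
any $q$ & $n\ge 3qr/(q-1)-1$ & $n$ & Theorem~\ref{thm:linear}\\
$q\ge 3$ & $m=r+1$, $n=2r-1$ & $n$ & Proposition~\ref{pro:otherq}\\
\bottomrule
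\end{tabular}
\medskip
\caption{The largest dimension of a space of $m\times n$ matrices over $\F_q$ of constant rank $r$, where $1\le r\le m\le n$.}
\label{table:main}
\end{table}

\subsection{Historical context and commentary on the results}

The bound \eqref{eq:sunflower} comes from Deza's theorem on set systems \cite{Deza}, and was stated for subspaces by Etzion and Raviv \cite{ER}.
They also record the conjecture, attributed to Deza, that $s_q(m,t)\le (q^{m+1}-1)/(q-1)$, and they construct codes of this size for $t=1$ using the Pl\"ucker embedding.
By computer they found one code that exceeds the conjectured value by one: it consists of $16$ three-dimensional subspaces of $\F_2^6$.
The largest codes with these small parameters were classified by Bartoli and Pavese \cite{BP}, and structural results for general parameters are due to Gorla and Ravagnani \cite{GR}.

All of the non-sunflower codes that we know of in the literature have $O(q^m)$ members, whereas \eqref{eq:sunflower} has order $q^{2m}$ for fixed $q$.
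Work on this gap has concentrated on lowering the upper bound \cite{BRSV,BDD}.
In particular, Blokhuis, De Boeck and D'haeseleer \cite{BDD} reduced it by a factor of order $q^{1/6}$ when $t=1$ and $q\ge 9$.
Theorem~\ref{thm:sunflower} shows that when $t=1$ and $q=2$ it cannot be reduced by more than a factor of $4$.

For constant rank spaces, the general bound $\ell_q(m,n,r)\le m+n-r$ can be found in the paper of Dumas, Gow, McGuire and Sheekey \cite{DGMS}, and Gow \cite{Gow} proved that there are no exceptional spaces when $q\ge r+1$.
Some hypothesis is needed, because Beasley \cite{Beasley} had found a four-dimensional space of $3\times3$ binary matrices of constant rank $2$.
Boston \cite{Boston} asked for which $n$ there is an $(n+1)$-dimensional space of $n\times n$ binary matrices of constant rank $n-1$.
He gave examples for $n=3$, $4$ and $5$, and conjectured that there are none for $n>8$.
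As far as we are aware, only finitely many exceptional spaces were previously known.

Our construction is related to the work of Lavrauw and Popiel \cite{LP}, who study a space of matrices through its symmetric representatives.
In characteristic $2$ a symmetric representative carries information that the equivalence class of the space does not, namely its diagonal, which records its position relative to the nucleus plane of the Veronese surface.
In \cite{LP} this is the invariant that separates the orbits of lines in even characteristic.
Here we use it for a construction.
We take a symmetric representative of the multiplication of a finite field, as in the constant rank lines $o_{10}$ and $o_{17}$ of \cite{LP}, and form a new block of columns from its diagonal.

The additivity of the diagonal is also the basis of the well-known correspondence between symplectic and orthogonal spreads \cite{CCKS,Kantor}.
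The step that we believe to be new is Lemma~\ref{lem:key}, in which the diagonal compensates exactly for the loss of rank at the singular matrices.

Some questions remain open.
We do not determine the constant in $s_2(m,1)=\Theta(4^m)$, or the order of magnitude of $s_q(m,t)$ for $q\ge 3$.
Nor do we answer Boston's question for even $n\ge 6$, or decide whether exceptional spaces exist for any $q\ge3$.

\section{Preliminaries}\label{sec:prelims}

\subsection{Constant rank spaces}\label{sec:count}

Let $\cM$ be a $k$-dimensional space of $m\times n$ matrices over $\F_q$.
In this subsection we do not assume that $m\le n$.
Let $Y=\F_q^m$ be the space of row vectors and $X=\F_q^n$ the space of column vectors, and define a bilinear map into the dual space of $\cM$ by
\[
F:Y\times X\to\cM^\vee,\qquad F(y,x)(A)=yAx .
\]
For $y\in Y$, put
\[
\cM_y=\{A\in\cM: yA=0\}\quad\text{and}\quad \rho(y)=\dim F(y,X).
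\]
The annihilator of $\cM_y$ is $F(y,X)$, so $\dim\cM_y=k-\rho(y)$.
We say that $\cM$ is \emph{reduced} if $\cM_y\ne\cM$ for every $y\neq0$.

The following character sum calculation is standard (compare \cite{DGMS}).

\begin{La}\label{lem:count}
Suppose that $\cM$ has constant rank $r$, and let $z$ be a non-zero element of $\cM^\vee$.
Then the number of pairs $(y,x)$ with $F(y,x)=z$ is $q^{m+n-k-r}(q^r-1)$.
In particular, this number is less than $q^{m+n-k}$, and
\begin{equation}\label{eq:basic}
k\le m+n-r .
\end{equation}
\end{La}

\begin{proof}
Let $\chi$ be a non-trivial additive character of $\F_q$.
For every matrix $A$ we have $\sum_{y,x}\chi(yAx)=q^{m+n-\rk A}$.
The required number is therefore
\[
q^{-k}\sum_{A\in\cM}\chi(-z(A))\,q^{m+n-\rk A}=q^{-k}(q^{m+n}-q^{m+n-r}).
\]
This is an integer and $q^r-1$ is coprime to $q$, which gives \eqref{eq:basic}.
\end{proof}

For $r\le m\le n$, the inequality $\ell_q(m,n,r)\ge n$ is obtained by restricting the maps $u\mapsto au$, where $a\in\F_{q^n}$, to an $r$-dimensional subspace of $\F_{q^n}$, and then adding $m-r$ zero rows.

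\subsection{Symmetric matrices in characteristic two}

Let $\K$ be the field of order $Q=2^j$, and write the elements of $\K^s$ as row vectors.
We need three standard facts.

\begin{itemize}
\item[(F1)] If $A=(a_{il})$ is a symmetric $s\times s$ matrix over $\K$, then $yAy^\top=\sum_i a_{ii}y_i^2$.
Thus $yAy^\top$ depends only on $y$ and the diagonal of $A$, and is additive in $y$.
\item[(F2)] If $A$ is symmetric, then a vector $v$ lies in the row space of $A$ if and only if $yv^\top=0$ for every $y$ with $yA=0$.
\item[(F3)] Let $\beta_1,\dots,\beta_{s+1}$ be a basis of $\F_{Q^{s+1}}$ over $\K$, and let $T:\F_{Q^{s+1}}\to\K$ be the trace.
For $a\in\F_{Q^{s+1}}$, the matrix $G_a=(T(a\beta_i\beta_l))_{i,l}$ is symmetric, depends additively on $a$, and is non-singular when $a\ne0$.
We call these matrices the \emph{symmetric representation} of $\F_{Q^{s+1}}$.
\end{itemize}

\section{Exceptional spaces over $\F_2$}\label{sec:construction}

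Let $\K$ be the field of order $Q=2^j$, where $j\ge2$, and let $s\ge1$.
The quotient $\K/\F_2$ of additive groups is an $\F_2$-space of dimension $j-1$, and we denote the image of $c\in\K$ in it by $[c]$.
Given a symmetric $s\times s$ matrix $A$ over $\K$ and a vector $v\in\K^s$, define
\begin{equation}\label{eq:Phi}
\begin{aligned}
\Phi_{A,v}:\ \K^s\oplus\F_2&\longrightarrow \K^s\oplus\K/\F_2,\\
(y,\varepsilon)&\longmapsto\big(yA+\varepsilon v,\ [\,yAy^\top+yv^\top]\big).
\end{aligned}
\end{equation}
By (F1), this map is $\F_2$-linear.
After a choice of bases, it is therefore given by a binary matrix with $js+1$ rows and $js+j-1$ columns, acting on row vectors.
This matrix depends additively on the pair $(A,v)$.

\begin{La}\label{lem:key}
If the $(s+1)\times s$ matrix $\left[\begin{smallmatrix}A\\ v\end{smallmatrix}\right]$ has rank $d$ over $\K$, then $\Phi_{A,v}$ has rank $jd$ over $\F_2$.
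\end{La}

\begin{proof}
If $yA=\varepsilon v$, then $yAy^\top=\varepsilon\,yv^\top$.
Hence $(y,\varepsilon)$ lies in the kernel of $\Phi_{A,v}$ if and only if
\begin{equation}\label{eq:kernel}
yA=\varepsilon v\quad\text{and}\quad(1+\varepsilon)\,yv^\top\in\F_2 .
\end{equation}
Put $Z=\{y\in\K^s:yA=0\}$.

Suppose first that $v$ lies in the row space of $A$.
Then $A$ has rank $d$, so $|Z|=Q^{s-d}$.
For $\varepsilon=0$, every $y\in Z$ satisfies \eqref{eq:kernel}, by (F2).
For $\varepsilon=1$, the second condition in \eqref{eq:kernel} always holds, and the solutions of the first form a coset of $Z$.
The kernel therefore has $2Q^{s-d}$ elements.

Now suppose that $v$ does not lie in the row space of $A$.
Then $A$ has rank $d-1$, so $|Z|=Q^{s-d+1}$, and \eqref{eq:kernel} has no solution with $\varepsilon=1$.
By (F2), the $\K$-linear functional $y\mapsto yv^\top$ is non-zero on $Z$, so it takes each of the values $0$ and $1$ exactly $Q^{s-d}$ times on $Z$.
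Again the kernel has $2Q^{s-d}$ elements.

The domain of $\Phi_{A,v}$ has $2Q^s$ elements, so in both cases the image has $Q^d=2^{jd}$ elements.
\end{proof}

Ordinary field reduction also multiplies ranks by $j$, but it produces matrices whose longer side is $js+j$.
The map \eqref{eq:Phi} shortens that side by one and lengthens the other by one.
This is what makes the following spaces exceptional.

\begin{Thm}\label{thm:main}
If $r$ is a positive integer and $j\ge2$ divides $r$, then
\[
\ell_2(r+1,\,r+j-1,\,r)=r+j .
\]
\end{Thm}

\begin{proof}
Write $r=js$.
For $a\in\F_{Q^{s+1}}$, write the first $s$ columns of the matrix $G_a$ of (F3) as $\left[\begin{smallmatrix}A_a\\ v_a\end{smallmatrix}\right]$, where $A_a$ is a symmetric $s\times s$ matrix.
If $a\neq0$, then these columns are linearly independent over $\K$, so $\Phi_{A_a,v_a}$ has rank $js=r$ by Lemma~\ref{lem:key}.
The map $a\mapsto\Phi_{A_a,v_a}$ is thus additive and injective.
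Its image is a space of $(r+1)\times(r+j-1)$ binary matrices of constant rank $r$, and its dimension is $j(s+1)=r+j$.
By \eqref{eq:basic}, no larger dimension is possible.
\end{proof}

\begin{Cor}\label{cor:boston}
Let $n\ge3$.
\begin{itemize}
\item[(a)] If $n$ is odd, then $\ell_2(n,n,n-1)=n+1$.
\item[(b)] If $j$ divides $n+1$ and $1<j<n+1$, then $\ell_2(n,n,n+1-j)\ge n+1$.
\end{itemize}
\end{Cor}

\begin{proof}
For (a), apply Theorem~\ref{thm:main} with $j=2$ and $r=n-1$.
For (b), apply it with $r=n+1-j$ and add $j-2$ zero rows.
\end{proof}

Part (a) contradicts Boston's conjecture for every odd $n\ge9$.
As an illustration, take $s=1$ and $\K=\F_2(\omega)$ with $\omega^2=\omega+1$, and write $A=f_0+f_1\omega$ and $v=g_0+g_1\omega$.
We then obtain the space
\[
\left\{\left[\begin{matrix}
f_0&f_1&f_1+g_1\\
f_1&f_0+f_1&f_0+g_0+g_1\\
g_0&g_1&0
\end{matrix}\right]: f_0,f_1,g_0,g_1\in\F_2\right\},
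\]
which has the parameters of Beasley's example.

\section{Upper bounds over arbitrary finite fields}\label{sec:bounds}

Taking $j=r$ in Theorem~\ref{thm:main} gives an exceptional space with $n=2r-1$ for every $r\ge2$.
We now turn to problem~(iii) and show that $n$ cannot be much larger.
The notation is that of Section~\ref{sec:count}.

\subsection*{Matrices with $r+1$ rows}

\begin{Pro}\label{pro:reduced}
Suppose that $\cM$ is reduced and has constant rank $r<m$.
Then $\rho(y)\ge k-m+1$ for every $y\ne0$, and $k\le m+r-1$.
\end{Pro}

\begin{proof}
Let $y\neq0$.
As $\cM$ is reduced, $F(y,X)$ contains some $z\ne0$.
There are $q^{n-\rho(y)}$ vectors $x$ with $F(y,x)=z$, so Lemma~\ref{lem:count} gives $n-\rho(y)<m+n-k$.
This is the first assertion.

For the second, it now suffices to find some $y\ne0$ with $\rho(y)\le r$.
Suppose that there is none.
Counting the pairs $(y,A)\in Y\times\cM$ with $yA=0$ gives
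\[
q^{k+m-r}\le\sum_{y\in Y}q^{k-\rho(y)}<q^k+q^{m+k-r-1}.
\]
Hence $q^{m-r-1}(q-1)<1$, which is impossible because $m>r$.
\end{proof}

\begin{Cor}\label{cor:2r}
An exceptional space of $(r+1)\times n$ matrices of constant rank $r$ is reduced and has dimension at most $2r$.
In particular, $\ell_q(r+1,n,r)=n$ for all $n\ge2r$.
\end{Cor}

\begin{proof}
If the space were not reduced, then after a change of basis all of its matrices would have a common zero row.
Deleting this row and applying \eqref{eq:basic} would give $k\le n$.
So the space is reduced, and Proposition~\ref{pro:reduced} gives $n<k\le2r$.
\end{proof}

\subsection*{Matrices of arbitrary size}

The next lemma is a form of Flanders' argument \cite{Flanders} that is valid over small fields.
A similar iteration is used for quadratic forms by Haramaty and Shpilka \cite{HS}.

\begin{La}\label{lem:block}
If every matrix in $\cM$ has rank at most $r$, then there are subspaces $Y'\le Y$ and $X'\le X$, each of codimension at most $qr/(q-1)$, such that $F(Y',X')=0$.
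\end{La}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial.
We may assume that the rank $r$ is attained, and that $\cM$ contains $A=\left[\begin{smallmatrix}I_r&0\\0&0\end{smallmatrix}\right]$.
Let $B\in\cM$, and suppose that its lower right $(m-r)\times(n-r)$ block has rank $e\ge1$.
Choose a non-singular $e\times e$ submatrix $C$ of this block.
Let $D(\lambda,\mu)$ be the minor of $\lambda A+\mu B$ formed by the first $r$ rows and columns together with the rows and columns of $C$.

The form $D$ has degree $r+e$, and is non-zero because the coefficient of $\lambda^r\mu^e$ is $\det C$.
At each point of $\PG(1,\F_q)$ the submatrix defining $D$ has corank at least $e$, so $D$ vanishes there to order at least $e$.
Hence $(q+1)e\le r+e$, that is, $e\le r/q$.

Applying the inductive hypothesis to the space of lower right blocks, we obtain subspaces of codimension at most $r+r/(q-1)=qr/(q-1)$.
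\end{proof}

\begin{Thm}\label{thm:linear}
If $\cM$ has constant rank $r$ and dimension $k\ge3qr/(q-1)$, then $k\le\max(m,n)$.
Consequently, $\ell_q(m,n,r)=n$ whenever $r\le m\le n$ and $n\ge3qr/(q-1)-1$.
\end{Thm}

\begin{proof}
Enlarge the subspaces given by Lemma~\ref{lem:block} to a pair $(Y',X')$ that is maximal subject to $F(Y',X')=0$.
Let $a$ and $b$ be the codimensions of $Y'$ and $X'$.
Then $a+b\ge1$, because $\cM\ne0$, and
\begin{equation}\label{eq:kbig}
k\ge a+b+\max(a,b).
\end{equation}
With respect to suitable bases, each $A\in\cM$ has the form
\[
A=\left[\begin{matrix}*&P(A)\\ R(A)&0\end{matrix}\right],
\]
where $P(A)$ is an $a\times(n-b)$ matrix and $R(A)$ is an $(m-a)\times b$ matrix.
It follows that
\begin{equation}\label{eq:ranks}
\rk P(A)+\rk R(A)\le\rk A\le\min\{b+\rk P(A),\ a+\rk R(A)\}.
\end{equation}

For $y\notin Y'$, let $N_y$ be the subspace of all $A\in\cM$ such that $yAx=0$ for every $x\in X'$.
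It depends only on the coset $y+Y'$, and $\rk P(A)<a$ if and only if $A$ lies in some $N_y$.
The annihilator of $N_y$ is $F(y,X')$, which contains some $z\neq0$ by the maximality of $(Y',X')$.
The number of pairs in $(y+Y')\times X'$ that $F$ maps to $z$ is
\[
q^{m-a}\cdot q^{\,n-b-(k-\dim N_y)}.
\]
By Lemma~\ref{lem:count} this is less than $q^{m+n-k}$, so $\dim N_y\le a+b-1$.
Hence at most $(q^a-1)q^{a+b-1}$ matrices in $\cM$ have $\rk P(A)<a$.
By symmetry, at most $(q^b-1)q^{a+b-1}$ have $\rk R(A)<b$.

By \eqref{eq:kbig}, the sum of these two numbers is less than $q^k$.
So some $A\in\cM$ has $\rk P(A)=a$ and $\rk R(A)=b$, and \eqref{eq:ranks} shows that $r=a+b$.
The second inequality in \eqref{eq:ranks} now forces $\rk P(A)=a$ and $\rk R(A)=b$ for every non-zero $A\in\cM$.
If $a\ge1$, then the map taking $A$ to the first row of $P(A)$ is injective, so $k\le n$.
Otherwise $b\ge1$, and the first column of $R(A)$ shows that $k\le m$.
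\end{proof}

For $q=2$, Theorem~\ref{thm:linear} shows that an exceptional space of rank $r$ has $n\le6r-2$.

\section{Fields with more than two elements}\label{sec:otherq}

The bound $2r$ in Corollary~\ref{cor:2r} is attained over $\F_2$ for every $r\ge2$.
We show that it is attained over no other finite field.

\begin{Pro}\label{pro:otherq}
Let $q\ge3$ and $r\ge2$.
A reduced space of $(r+1)\times n$ matrices over $\F_q$ of constant rank $r$ has dimension at most $2r-1$.
In particular, $\ell_q(r+1,2r-1,r)=2r-1$.
\end{Pro}

\begin{proof}
By Proposition~\ref{pro:reduced}, we need only exclude $k=2r$.
In that case $\rho(y)\ge r$, and so $\dim\cM_y\le r$, for all $y\neq0$.
Each non-zero matrix in $\cM$ lies in $\cM_y$ for exactly one point $\langle y\rangle$ of $\PG(Y)$.
Let $S$ be the set of points $\langle y\rangle$ with $\rho(y)=r$, and write $\theta_i=(q^i-1)/(q-1)$.
Then
\begin{equation}\label{eq:partition}
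q^{2r}-1\le|S|(q^r-q^{r-1})+\theta_{r+1}q^{r-1}.
\end{equation}

We claim that $|S|\le\theta_r+q^{r-2}$.
Put $X_y=\{x\in X:F(y,x)=0\}$, which has codimension $\rho(y)$.
Suppose that $\langle y_1\rangle$, $\langle y_2\rangle$ and $\langle y_1+y_2\rangle$ are three distinct collinear points of $S$.
Since $\cM_{y_1}\cap\cM_{y_2}=0$, the $r$-dimensional spaces $F(y_1,X)$ and $F(y_2,X)$ span $\cM^\vee$, and so they meet trivially.
Hence $X_{y_1+y_2}=X_{y_1}\cap X_{y_2}$, and comparing codimensions gives
\begin{equation}\label{eq:collinear}
X_{y_1}=X_{y_2}=X_{y_1+y_2}.
\end{equation}

To prove the claim we may assume that $S$ contains a point $\langle u\rangle$.
Put $W=\{y\in Y:F(y,X_u)=0\}$ and $d=\dim W$.
Every point $\langle y\rangle$ of $\PG(W)$ lies in $S$ and has $X_y=X_u$.
If $W=Y$, then $\cM$ may be regarded as a space of $(r+1)\times r$ matrices, and \eqref{eq:basic} gives $2r\le r+1$, a contradiction.
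So $d\le r$.

If $d=r$, then $S$ has at most one point outside the hyperplane $\PG(W)$.
Indeed, the line joining two such points would meet $\PG(W)$ in a third point of $S$, and \eqref{eq:collinear} would place all three in $\PG(W)$.
Thus $|S|\le\theta_r+1$.
If $d\le r-1$, then we use the fact that, by \eqref{eq:collinear}, a line through $\langle u\rangle$ that is not contained in $\PG(W)$ has at most one further point of $S$.
Thus
\[
|S|\le\theta_d+\theta_r-\theta_{d-1}=\theta_r+q^{d-1}.
\]
The claim follows in both cases.

Substituting the claim into \eqref{eq:partition}, and using $q\ge3$, we obtain
\[
q^{2r}-1<q^{2r}\Big(\frac1q+\frac1{q^2}+\frac1{q-1}\Big)\le\frac{17}{18}\,q^{2r}.
\]
This is false, because $q^{2r}\ge81$.
The final assertion now follows from Corollary~\ref{cor:2r}.
\end{proof}

\section{Equidistant subspace codes}\label{sec:codes}

We finish with problem~(i).
The graphs of two linear maps $\F_q^m\to\F_q^n$ whose difference has rank $r$ are $m$-dimensional subspaces of $\F_q^{m+n}$ that meet in dimension $m-r$.
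This is the lifting construction of \cite{SKK}.
A space $\cM$ of $m\times n$ matrices of constant rank $m-1$ therefore gives a $1$-intersecting equidistant code of size $|\cM|$, which is a sunflower precisely when $\cM$ is not reduced.
We apply this to the maps \eqref{eq:Phi} with $s=1$, and then add some further subspaces.

\begin{Thm}\label{thm:sunflower}
For every $m\ge3$, there is a $1$-intersecting equidistant code of $m$-dimensional subspaces of $\F_2^{3m-3}$ that has $4^{m-1}+2^{m-1}$ members and is not a sunflower.
Hence
\[
4^{m-1}+2^{m-1}\le s_2(m,1)\le4^m-3\cdot2^m+3 .
\]
More generally, $4^{m-t}+2^{m-t}\le s_2(m,t)<4^m$ for all $t\ge1$ and $m\ge t+2$.
\end{Thm}

\begin{proof}
Let $\K$ be the field of order $Q=2^{m-1}$.
The $\F_2$-space $V=\K\oplus\F_2\oplus\K\oplus\K/\F_2$ has dimension $3m-3$.
For $f,g,u\in\K$, define
\begin{align*}
U_{f,g}&=\big\{(y,\ \varepsilon,\ fy+\varepsilon g,\ [fy^2+gy]) : y\in\K,\ \varepsilon\in\F_2\big\},\\
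U'_u&=\big\{(\varepsilon u,\ \varepsilon,\ c,\ [uc]) : c\in\K,\ \varepsilon\in\F_2\big\}.
\end{align*}
These are $m$-dimensional subspaces of $V$.
We check that any two of them meet in dimension one.

The subspace $U_{f,g}$ is the graph of $\Phi_{f,g}$.
If $(f,g)\ne(f',g')$, then Lemma~\ref{lem:key} shows that $\Phi_{f+f',\,g+g'}$ has rank $m-1$, so $U_{f,g}\cap U_{f',g'}$ has dimension one.

Next consider $U_{f,g}\cap U'_u$.
The first three coordinates force $y=\varepsilon u$ and $c=\varepsilon(fu+g)$.
The last coordinates then agree, because $fy^2+gy=\varepsilon(fu^2+gu)=uc$.
So there is exactly one common vector for each $\varepsilon\in\F_2$.

Finally, let $u\neq w$.
A common vector of $U'_u$ and $U'_w$ has $\varepsilon=0$, and the remaining condition is $(u+w)c\in\F_2$.
This holds for exactly two values of $c$.

We therefore have a $1$-intersecting equidistant code with $Q^2+Q$ members.
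The only non-zero vector in $U_{0,0}\cap U_{1,0}$ is $(0,1,0,[0])$, which does not lie in $U_{0,1}$, so the code is not a sunflower.

For general $t$, start from the code just constructed in dimension $m-t+1$, and replace each member $U$ by $U\oplus\F_2^{t-1}$ in $V\oplus\F_2^{t-1}$.
The result is $t$-intersecting and is not a sunflower.
The upper bounds are instances of \eqref{eq:sunflower}.
\end{proof}

This code has a simple geometric description.
Its members are the $\F_2$-spans of the lines of the affine plane $\K^2$ under the embedding $(y,c)\mapsto(y,1,c,[yc])$.
This is the Veronese map with the additive coordinates $y^2$ and $c^2$ discarded, and with the coordinate $yc$ read modulo $\F_2$.
Two lines that are not parallel meet in the image of their common point.
The reduction modulo $\F_2$ gives each pair of parallel lines exactly one common non-zero vector as well.

Theorem~\ref{thm:main} also gives large codes in smaller ambient spaces.
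If $j\ge2$ divides $m-1$, then the space constructed there with $r=m-1$ is reduced, by Corollary~\ref{cor:2r}.
It therefore lifts to a $1$-intersecting equidistant code of $2^{m+j-1}$ subspaces of dimension $m$ in $\F_2^{2m+j-2}$ that is not a sunflower.
For $j=2$ this is a code of size $2^{m+1}$ in $\F_2^{2m}$ for every odd $m\ge3$, and the case $m=3$ has the parameters of the example of Etzion and Raviv.

Finally, Propositions~\ref{pro:reduced} and~\ref{pro:otherq} determine the limit of the linear construction.
For $m\ge3$, a $1$-intersecting non-sunflower code lifted from a linear space of matrices has at most $q^{2m-2}$ members, and this number is attained if and only if $q=2$.

\end{document}
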